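\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\hE}{\widehat{\mathbb E}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sF}{\mathsf F}
\newcommand{\sH}{\mathsf H}
\newcommand{\sU}{\mathsf U}
\newcommand{\hb}{\widehat\beta}
\newcommand{\tb}{\widetilde\beta}
\newcommand{\hth}{\widehat\theta}
\newcommand{\one}{\mathbf 1}
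\newcommand{\KL}{\mathrm{KL}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator*{\argmin}{argmin}

\title{One-Round Distributed Inference\\ with a Near-Optimal Number of Subsamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines, up to logarithmic factors, how many subsamples a divide and conquer procedure can use without losing accuracy in inference on one coefficient of a sparse regression. With $n$ observations, $d$ covariates, sparsity $s$ and $\delta=s\log d$, the Wald test of Battey, Fan, Liu, Lu and Zhu requires $k=o(\sqrt n/\delta)$ subsamples. We construct a Wald test that uses one round of communication and $O(d)$ numbers per machine, and that keeps the full sample efficiency whenever
\[
k=o(k^*),\qquad k^*=\min\bigl\{n/\delta^2,\ \max(n^{2/3}/\delta,\ n/\delta^3)\bigr\}.
\]
The same range is attained in generalized linear models, with no sparsity assumption on the inverse information matrix. In the linear model with $d\ge n^6$, we prove that all three phases of $k^*$ are optimal up to logarithmic factors. This follows from the minimax rate of one-round protocols, which we find to the same accuracy for every $k$ and every message length of order $d\log d$ bits or more. For short messages the condition $k=o(\sqrt n/\delta)$ is shown to have exactly the right order.
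\end{abstract}

\section{Introduction}

When a dataset is too large for one machine, the simplest remedy is divide and conquer (DC). The $n$ observations are split into $k$ subsamples of size $m=n/k$, each machine summarizes its subsample, and the summaries are combined once. A larger $k$ lowers the cost per machine. One therefore wants the largest $k$ for which the combined procedure is as accurate as one that sees the full sample.

\citet{BFLLZ} studied this question for inference on a coefficient $\beta_v^*$ of an $s$-sparse regression vector $\beta^*\in\RR^d$. They average the debiased Lasso estimators \citep{ZZ,vdG,JM} of the subsamples. Write $\delta=s\log d$. Averaging reduces the variance but leaves a bias of order $\delta/m$, so their Wald statistic is asymptotically normal when
\begin{equation}\label{eq:old}
k=o(\sqrt n/\delta).
\end{equation}
In generalized linear models they require $k=o(\sqrt n/((s\vee s_1)\log d))$, where $s_1$ is the row sparsity of the inverse information matrix.

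We replace both conditions by $k=o(k^*)$, where
\begin{equation}\label{eq:kstar}
k^*=\begin{cases}
n/\delta^3, & \delta\le n^{1/6},\\
n^{2/3}/\delta, & n^{1/6}\le\delta\le n^{1/3},\\
n/\delta^2, & n^{1/3}\le\delta.
\end{cases}
\end{equation}
The ratio of $k^*$ to $\sqrt n/\delta$ diverges whenever \eqref{eq:old} allows any $k$ at all. For polylogarithmic $\delta$, the permitted number of subsamples grows from nearly $\sqrt n$ to nearly $n$. The procedure runs in polynomial time and still communicates once. Each machine sends $O(d)$ numbers, as it does when debiased vectors are averaged. The idea is that a debiased estimator is an affine function of its pilot estimator. A machine can send this function, and the center can evaluate it at a pilot better than any local one.

Our second result is that \eqref{eq:kstar} cannot be improved by more than a power of $\log d$ in the linear model with $d\ge n^6$. The lower bound covers all one-round protocols with messages of this length, including those with shared randomness and unlimited computation. It is part of a minimax rate that also covers all longer messages. Finally, a test based on averaging needs only a few numbers from each machine, and we show that for such short messages \eqref{eq:old} cannot be improved. Longer messages are therefore necessary for any gain.

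The closest earlier work, besides \citet{BFLLZ}, is the analysis of averaged debiased estimators by \citet{LLST}. The one-round bias correction of \citet{LL} needs more batches than covariates. \citet{WKSZ} and \citet{JLY} allow more machines by using several rounds, and \citet{YCC} and \citet{TLMX} develop inference with several rounds. Our pilot combines their surrogate loss with sample splitting and with the transfer of a few raw rows, as in \citet{WHZW}. For $k=1$ the minimax rate is due to \citet{CG}; see also \citet{RSZZ}, and \citet{XH} for general linear functionals. Communication lower bounds were proved by \citet{BGMNW} for sparse means and fixed design regression, and by \citet{DS} and \citet{HLPS} for correlations. To our knowledge, none of these works gives the one-round threshold for a single coefficient. Our lower bound uses the planted correlations of \citet{RSZZ} and \citet{CG}, and hides a dense shift under sparse contamination by moment matching \citep{LNS,CDRV}. It also uses an orthogonality argument from statistical query lower bounds \citep{FGRVX} and a Brascamp--Lieb inequality, a tool applied to distributed testing by \citet{SVZ}.

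Section \ref{sec:back} fixes the models and the protocols. Section \ref{sec:tests} constructs the tests, and Section \ref{sec:limits} states the minimax results. Section \ref{sec:disc} discusses what remains open. The main proofs are in Section \ref{sec:proofs}, and the technical lemmas are proved in the appendices.

\section{Background and Notation}\label{sec:back}

\subsection{Generic Notation}

We write $e_v$ for the $v$th coordinate vector, $\|\cdot\|_{\op}$ for the operator norm and $\|\cdot\|_{\psi_2}$ for the sub-Gaussian norm. For a random vector, the last is the supremum over unit linear functionals. For a real or complex random variable, $\|\cdot\|$ is the $L^2$ norm. Mutual information is denoted by $I(\cdot\,;\cdot)$. Positive constants $c,C$ may change from line to line and depend only on quantities declared fixed. Limits are taken as $n\to\infty$, with $d\ge n$ and with $k,s$ depending on $n$. Stochastic orders are uniform over the models below.

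\subsection{Models and Protocols}

We observe $n$ independent copies of $(X,Y)\in\RR^d\times\RR$. Fix $K\ge2$.

\begin{condition}\label{con:design}
$X$ is centered, $\|X\|_{\psi_2}\le K$, and the eigenvalues of the unknown matrix $\Sigma=\EE XX^T$ lie in $[1/K,K]$. Moreover $\|\beta^*\|_0\le s$ and $\|\beta^*\|_2\le K$.
\end{condition}

\begin{condition}[Linear model]\label{con:lm}
$Y=X^T\beta^*+\varepsilon$, where $\varepsilon$ is centered and independent of $X$, $\|\varepsilon\|_{\psi_2}\le K$, and $\sigma^2=\EE\varepsilon^2\ge K^{-2}$. In this model we put $\Psi(x)=x^2/2$.
\end{condition}

\begin{condition}[Generalized linear model]\label{con:glm}
Given $X$, the response has density $\exp\{(yX^T\beta^*-\Psi(X^T\beta^*))/\sigma^2\}$ with respect to a base measure. Here $1/K\le\sigma\le K$, and $\Psi$ is a fixed known function with $0<\Psi''\le K$ and $|\Psi'''|\le K$.
\end{condition}

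In both models put $\varepsilon=Y-\Psi'(X^T\beta^*)$, $J(\beta)=\EE[\Psi''(X^T\beta)XX^T]$ and $\Theta=J(\beta^*)^{-1}$. The full sample benchmark for the asymptotic variance is $\sigma^2\Theta_{vv}$. Let $\cP$ be the class of laws satisfying Conditions \ref{con:design} and \ref{con:lm}. We assume sub-Gaussian noise where \citet{BFLLZ} assume the resulting tail bound for the Lasso. For the linear model, the bound on $\|\beta^*\|_2$ is not needed in Section \ref{sec:tests}.

Each of $k$ machines holds $m=n/k$ observations, and the index $v$ is known to all. Machine $1$ acts as the center. In a \emph{one-round protocol}, every other machine sends it one message, computed from its own subsample and from randomness that may be shared. The \emph{transcript} consists of the messages, this randomness and the subsample of the center.

We measure message length by an integer $b\ge1$. In Section \ref{sec:tests} a message consists of $O(bd)$ real numbers, and in Section \ref{sec:limits} we count bits. The case $b=1$ is the main one. Put
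\[
\delta=s\log d,\qquad M=\min\{n,\ m+kb\}.
\]
Up to a constant, $M$ is the number of raw observations that could be gathered at the center.

\section{Divide and Conquer Hypothesis Tests}\label{sec:tests}

Throughout this section $m\ge C\delta$. Define
\begin{equation}\label{eq:rho}
\rho_0=\frac1{\sqrt n}+\sqrt{\frac{\delta}{mM}},\qquad
\rho_1=\frac{\rho_0\,\delta}{\sqrt m},\qquad
\rho_2=\sqrt{\frac{\delta}{mM}}+\frac{\rho_0\,\delta}{\sqrt M}.
\end{equation}

\subsection{A Pilot Estimator from One Round}

Fix $\omega\in(0,1/4)$. Each machine divides its subsample into three folds, the first two of size $\lceil\omega m\rceil$. Let $n_0$ be the total size of the third folds, and let $\hE_j$ denote the average over the third fold of machine $j$. On its first fold, machine $j$ computes the $\ell_1$-penalized estimator $\hb_j$ with loss $\Psi(X^T\beta)-YX^T\beta$ and penalty level $C\sqrt{\log d/m}$. It sends $\hb_j$ and
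\[
g_j=\hE_j\bigl[X\{Y-\Psi'(X^T\hb_j)\}\bigr].
\]
It also sends $b\wedge\lceil\omega m\rceil$ covariate vectors from each of its second and third folds. The center adds $\lceil\omega m\rceil$ of its own from each. This gives two batches of size $\asymp M$, whose averages we denote by $\hE^{(2)}$ and $\hE^{(3)}$. The pilot is
\[
\tb\in\argmin_\beta\Bigl\{\hE^{(3)}\Psi(X^T\beta)-\frac1k\sum_{j=1}^k\beta^T\bigl(g_j+\hE^{(3)}[X\Psi'(X^T\hb_j)]\bigr)+C\rho_0\sqrt{\log d}\,\|\beta\|_1\Bigr\}.
\]

\begin{lemma}\label{lem:pilot}
Under Condition \ref{con:design}, in either model, with probability at least $1-C/d$,
\[
\max_j\|\hb_j-\beta^*\|_2\le C\sqrt{\delta/m},\qquad
\|\tb-\beta^*\|_2\le C\rho_0\sqrt\delta,\qquad
\|\tb-\beta^*\|_1\le C\rho_0s\sqrt{\log d}.
\]
\end{lemma}

We also need a vector that acts on new data like a row of an inverse matrix, when that row is not sparse. It is supplied by approachability \citep{Bla} with the exponential potential \citep{CBL}.

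\begin{lemma}\label{lem:row}
Fix $K_1$. Let $U_1,\dots,U_N\in\RR^d$ be i.i.d., with $\|U_1\|_{\psi_2}\le K_1$, $J=\EE U_1U_1^T\succeq I/K_1$ and $N\ge C\log d$. In $O(Nd)$ operations one can compute $f$ with $\|f\|_2\le K_1$ such that, with probability at least $1-d^{-2}$,
\[
\|Jf-e_v\|_\infty\le C\sqrt{\log d/N},\qquad c\le f^TJf\le(J^{-1})_{vv}+C\sqrt{\log d/N}.
\]
\end{lemma}

\subsection{Two Wald Tests for the Linear Model}

Let $X^{(j)}\in\RR^{m\times d}$ and $Y^{(j)}\in\RR^m$ be the whole subsample of machine $j$. The first test uses the weights of \citet{JM}, in the form given by \citet{BFLLZ}:
\begin{equation}\label{eq:weights}
a_j=\argmin\bigl\{\|a\|_2^2:\ \|X^{(j)T}a/m-e_v\|_\infty\le C\sqrt{\log d/m},\ \ \|a\|_\infty\le C\sqrt{\log d}\bigr\},
\end{equation}
with $a_j=0$ if the program is infeasible. Machine $j$ adds $a_j^TY^{(j)}/m$, $\|a_j\|_2^2/m$ and the vector $X^{(j)T}a_j/m$ to its message. The center computes
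\[
\hth_1=\tb_v+\frac1n\sum_{j=1}^ka_j^T\bigl(Y^{(j)}-X^{(j)}\tb\bigr),\qquad
\widehat V_1=\frac{\widehat\sigma^2}n\sum_{j=1}^k\|a_j\|_2^2,
\]
where $\widehat\sigma^2=\hE_1(Y-X^T\hb_1)^2$.

The second test chooses the weights at the center, and is useful for longer messages. Let $f$ be obtained by applying Lemma \ref{lem:row} to the batch from the second folds. Let $\widehat\Sigma=\hE^{(3)}XX^T$, and let $\bar g,\bar\beta$ be the averages of the $g_j,\hb_j$. Set
\[
\hth_2=\tb_v+f^T\bigl\{\bar g-\widehat\Sigma(\tb-\bar\beta)\bigr\},\qquad
\widehat V_2=\frac n{n_0}\,\widehat\sigma^2f^T\widehat\Sigma f.
\]

\begin{theorem}\label{thm:wald}
Suppose Conditions \ref{con:design} and \ref{con:lm} hold, and let $i\in\{1,2\}$. Then $\hth_i-\beta_v^*=O_\PP(n^{-1/2}+\rho_i)$. If $\rho_i=o(n^{-1/2})$, then
\[
\sqrt n\,(\hth_i-\beta_v^*)\big/\widehat V_i^{1/2}\leadsto N(0,1).
\]
In that case $\widehat V_1\le\sigma^2\Theta_{vv}+o_\PP(1)$ for $i=1$, and $\widehat V_2\le\sigma^2\Theta_{vv}/(1-2\omega)+o_\PP(1)$ for $i=2$.
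\end{theorem}

The hypothesis $H_0:\beta_v^*=\beta_v^H$ is tested by substituting $\beta_v^H$ for $\beta_v^*$ in this statistic. The factor $1-2\omega$ disappears if $\omega$ tends to zero slowly enough.

\begin{corollary}\label{cor:range}
With $b=1$, the test based on $\hth_1$ has these properties whenever $k=o(k^*)$. If $b/\delta\to\infty$ and $\delta\le n^{1/3}$, the test based on $\hth_2$ has them whenever $k=o(n/\delta)$.
\end{corollary}

\subsection{A Wald Test for the Generalized Linear Model}

Here machine $j$ computes $\hb_j$ on one half of its first fold. On the other half it applies Lemma \ref{lem:row} to the vectors $\Psi''(X^T\hb_j)^{1/2}X$ and obtains $f_j$. Put $\widehat J_j=\hE_j[\Psi''(X^T\hb_j)XX^T]$. The machine adds $f_j$, $\widehat J_jf_j$ and $\widehat v_j=\hE_j[(f_j^TX)^2\{Y-\Psi'(X^T\hb_j)\}^2]$ to its message. The debiased estimator is no longer affine in the pilot. Its nonlinear part is an average of
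\[
q_j(x,\beta)=f_j^Tx\,\bigl\{\Psi'(x^T\beta)-\Psi'(x^T\hb_j)-\Psi''(x^T\hb_j)\,x^T(\beta-\hb_j)\bigr\},
\]
which the center estimates from the batch of second folds:
\[
\hth_3=\tb_v+\frac1k\sum_{j=1}^k\Bigl\{f_j^Tg_j-f_j^T\widehat J_j(\tb-\hb_j)-\hE^{(2)}q_j(X,\tb)\Bigr\},\qquad
\widehat V_3=\frac n{n_0k}\sum_{j=1}^k\widehat v_j.
\]

\begin{theorem}\label{thm:glm}
Suppose Conditions \ref{con:design} and \ref{con:glm} hold and $\rho_1=o(n^{-1/2})$, as is the case when $b=1$ and $k=o(k^*)$. Then
\[
\sqrt n\,(\hth_3-\beta_v^*)\big/\widehat V_3^{1/2}\leadsto N(0,1),\qquad
\widehat V_3\le\sigma^2\Theta_{vv}/(1-2\omega)+o_\PP(1).
\]
\end{theorem}

\section{Accuracy of One-Round Protocols}\label{sec:limits}

Let $R_n(B)$ be the infimum of all $t$ for which some one-round protocol with messages of $B$ bits yields an estimator satisfying $\sup_{\cP}\PP(|\hth-\beta_v^*|>t)\le1/4$.

\subsection{Long Messages}

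Let $B=\lceil C_0bd\log d\rceil$, where $C_0$ is a sufficiently large fixed constant. Define
\begin{equation}\label{eq:rate}
r_n=\frac1{\sqrt n}+\frac\delta{\sqrt{nM}}+\sqrt{\frac{1\wedge(\delta/m)}M}\,
\Bigl\{\Bigl(1\wedge\frac\delta{\sqrt m}\Bigr)+\frac\delta{\sqrt M}\Bigr\}.
\end{equation}

\begin{theorem}\label{thm:minimax}
For all large $n$, and all $k$ and $b$ with $\delta\le cM$, we have $R_n(B)\le Cr_n$. If also $d\ge n^6$, then $R_n(B)\ge c\,r_n/(\log d)^{20}$.
\end{theorem}

No lower bound on $m$ is imposed. For $k=1$ the rate is the full sample rate $n^{-1/2}+\delta/n$. The lower bound follows from a stronger statement.

\begin{proposition}\label{prop:priors}
Let $d\ge n^6$, $\delta\le M$ and $0<\Delta\le r_n/(\log d)^{20}$. There are $\theta_0=o(1)$ and two priors on the Gaussian laws in $\cP$ with the following properties. Under the first, $\beta_v^*=\theta_0+o_\PP(\Delta)$, and under the second, $\beta_v^*=\theta_0+\Delta+o_\PP(\Delta)$. The total variation distance between the two laws of the transcript is $o(1)$, uniformly over one-round protocols with messages of $B$ bits.
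\end{proposition}

This gives the converse to the first part of Corollary \ref{cor:range}.

\begin{corollary}\label{cor:converse}
Let $b$ be fixed, $d\ge n^6$, $m\ge C\delta$ and $k\ge k^*(\log d)^{81}$. Then $\sqrt nR_n(B)\to\infty$. Moreover, for fixed $h>0$ and $|\beta_v^H|\le1$, every one-round test of $\beta_v^*=\beta_v^H$ has worst-case power at most its size plus $o(1)$ against $\beta_v^*=\beta_v^H+h/\sqrt n$.
\end{corollary}

\subsection{Short Messages}

\begin{theorem}\label{thm:short}
Fix $\zeta>0$. If $s\ge2$, $m\ge C\delta$ and $C\log n\le B\le d^{1-\zeta}/n^3$, then for all large $n$,
\[
R_n(B)\asymp n^{-1/2}+k\delta/n.
\]
\end{theorem}

The rate is attained by the averaged estimator of \citet{BFLLZ}. Thus, with short messages, root-$n$ accuracy is possible if and only if $k=O(\sqrt n/\delta)$.

\section{Discussion}\label{sec:disc}

The three phases of $k^*$ come from the remainder $\rho_1$. Even with a pilot of full sample accuracy, the local weights require $m\gg\delta^2$, which gives $n/\delta^2$. The pilot also pays for the unknown covariance. If the covariance is learned mainly from the $m$ rows of the center, the bound is $n^{2/3}/\delta$. If it is learned mainly from the rows sent by the $k$ machines, the bound is $n/\delta^3$. Theorem \ref{thm:minimax} shows that no other use of the messages is substantially better.

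Several gaps remain. The powers of $\log d$ in the lower bound are not sharp. The lower bound assumes $d\ge n^6$, whereas the upper bounds hold for all $d\ge n$. We do not determine the rate for message lengths between the ranges of Theorems \ref{thm:short} and \ref{thm:minimax}. Among generalized linear models, optimality is proved only for the Gaussian one. Finally, the penalty level of the pilot uses the bound $s$ on the sparsity.

\section{Proofs}\label{sec:proofs}

\subsection{Proofs for Section \ref{sec:tests}}

We repeatedly use the following form of Bernstein's inequality. An average of $N\ge\log d$ independent centered variables with sub-exponential norm at most $t$ is bounded by $Ct\sqrt{\log d/N}$, with probability at least $1-d^{-4}$. A product of two sub-Gaussian variables is sub-exponential. In the generalized linear model $\EE[e^{t\varepsilon}\mid X]\le e^{K\sigma^2t^2/2}$, because $\Psi''\le K$. Thus $\varepsilon$ is sub-Gaussian in both models.

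\begin{proof}[Proof of Lemma \ref{lem:pilot}]
The first bound follows from Bernstein's inequality, Lemma \ref{lem:lasso} and a union bound over $k\le d$ machines. Condition on first folds for which it holds. Put $D_j=\Psi'(X^T\beta^*)-\Psi'(X^T\hb_j)$ and $\bar D=k^{-1}\sum_jD_j$. These variables have sub-Gaussian norm at most $C\sqrt{\delta/m}$. The negative gradient at $\beta^*$ of the smooth part of the pilot objective is
\begin{equation}\label{eq:xi}
\xi=\bar g-\hE^{(3)}[X\bar D]
=\frac1k\sum_j\hE_j[X\varepsilon]+\frac1k\sum_j(\hE_j-\EE)[XD_j]-(\hE^{(3)}-\EE)[X\bar D].
\end{equation}
Bernstein's inequality, applied to each coordinate of each term, gives $\|\xi\|_\infty\le C\rho_0\sqrt{\log d}$. Since $M\ge m\ge C\delta$, we have $\rho_0\le2/\sqrt m$. Hence Lemma \ref{lem:lasso} applies and gives the other two bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wald}]
\emph{The first estimator.} We have
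\[
\hth_1-\beta_v^*=\frac1n\sum_ja_j^T\varepsilon^{(j)}+\frac1k\sum_j\bigl(e_v-X^{(j)T}a_j/m\bigr)^T(\tb-\beta^*).
\]
With probability $1-o(1)$, the vector $X^{(j)}\Theta e_v$ is feasible in \eqref{eq:weights} for every $j$. By H\"older's inequality and Lemma \ref{lem:pilot}, the second term is then $O_\PP(\rho_1)$.

Put $A=n^{-1}\sum_j\|a_j\|_2^2$. Feasibility gives $A\le n^{-1}\sum_i(X_i^T\Theta e_v)^2=\Theta_{vv}+o_\PP(1)$. The $v$th constraint and the Cauchy--Schwarz inequality give $A\cdot n^{-1}\sum_iX_{iv}^2\ge1/4$, so $A\ge c$ with probability $1-o(1)$. The weights depend only on the design. Given the design, the first term has variance $\sigma^2A/n$. By the Berry--Esseen theorem, its standardized law is within $C\sqrt{\log d/n}$ of $N(0,1)$ in Kolmogorov distance.

Either condition $\rho_i=o(n^{-1/2})$ implies $\delta=o(m)$. Then $\log d=o(n)$ and $\widehat\sigma^2=\sigma^2+O_\PP(\delta/m+m^{-1/2})$. Slutsky's lemma completes the case $i=1$.

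\emph{The second estimator.} In the linear model $\xi=\bar g-\widehat\Sigma(\beta^*-\bar\beta)$, so
\[
\hth_2-\beta_v^*=f^T\xi+(e_v-\widehat\Sigma f)^T(\tb-\beta^*).
\]
The vector $f$ is bounded and independent of the first and third folds. Lemma \ref{lem:row} and Bernstein's inequality give $\|e_v-\widehat\Sigma f\|_\infty=O_\PP(\sqrt{\log d/M})$. The second term is therefore $O_\PP(\rho_0\delta/\sqrt M)$.

Condition on the first two folds. By Chebyshev's inequality, the last two terms of \eqref{eq:xi} contribute $O_\PP(\sqrt{\delta/(mM)})$ to $f^T\xi$. The first contributes an average of $n_0$ i.i.d.\ centered variables with variance $\sigma^2f^T\Sigma f\ge c$ and bounded third moment. Also $f^T\widehat\Sigma f=f^T\Sigma f+o_\PP(1)$. The claims follow from the Berry--Esseen theorem and Lemma \ref{lem:row}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:range}]
For fixed $b$ we have $M\asymp m+k$, and hence
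\begin{equation}\label{eq:phases}
n\rho_1^2\asymp\frac{\delta^2}m+\frac{n\delta^3}{m^2(m+k)}
\asymp\frac{k\delta^2}n+\min\Bigl\{\Bigl(\frac{k\delta}{n^{2/3}}\Bigr)^3,\ \frac{k\delta^3}n\Bigr\}.
\end{equation}
This tends to zero exactly when $k=o(k^*)$. Under the second set of assumptions, $n\delta/(mM)\le\delta/m+\delta/b\to0$ and $M\ge n\wedge\sqrt{nb}\gg\delta^2$. Thus $\rho_2=o(n^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:glm}]
For unit $u$ and $\|\beta\|_2\le K+1$, the Cauchy--Schwarz inequality gives $\EE[(u^TX)^2\one\{|X^T\beta|\le C\}]\ge1/(2K)$. Since $\Psi''$ is positive and continuous, $J(\beta)\succeq cI$. Also $\|J(\beta)-J(\beta^*)\|_{\op}\le C\|\beta-\beta^*\|_2$. Lemmas \ref{lem:pilot} and \ref{lem:row} and Bernstein's inequality now show that, with probability $1-o(1)$, for all $j$,
\begin{equation}\label{eq:fj}
\|\widehat J_jf_j-e_v\|_\infty\le C\sqrt{\log d/m},\qquad c\le f_j^TJ(\beta^*)f_j\le\Theta_{vv}+o(1).
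\end{equation}
Since $f_j^Tg_j=\hE_j[f_j^TX\varepsilon]+f_j^T\widehat J_j(\beta^*-\hb_j)+\hE_jq_j(X,\beta^*)$,
\[
\hth_3-\beta_v^*=\frac1k\sum_j\Bigl\{\hE_j[f_j^TX\varepsilon]+(e_v-\widehat J_jf_j)^T(\tb-\beta^*)+\hE_jq_j(X,\beta^*)-\hE^{(2)}q_j(X,\tb)\Bigr\}.
\]
The second terms contribute $O_\PP(\rho_1)$, as before.

Both $\beta^*$ and $\tb$ are within $C\sqrt{\delta/m}$ of each $\hb_j$. At both points $q_j$ has $L^2$ norm at most $C\delta/m$, because $|\Psi'''|\le K$. The second folds are independent of $\tb$ and of all $(\hb_j,f_j)$. Replacing the last two empirical averages by expectations over a new $X$ therefore costs $O_\PP(\delta/(m\sqrt M))=O_\PP(\rho_1)$. Moreover,
\[
|q_j(x,\tb)-q_j(x,\beta^*)|\le K|f_j^Tx|\,|x^T(\tb-\beta^*)|\,\bigl\{|x^T(\tb-\hb_j)|+|x^T(\beta^*-\hb_j)|\bigr\}.
\]
By H\"older's inequality the two expectations differ by at most $C\rho_0\sqrt\delta\sqrt{\delta/m}=C\rho_1$.

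Given the first folds, the leading term is an average of $n_0$ independent centered variables with bounded third moments. Their mean variance is $V=\sigma^2k^{-1}\sum_jf_j^TJ(\beta^*)f_j$. Chebyshev's inequality gives $k^{-1}\sum_j\widehat v_j=V+O_\PP(\delta/m+n^{-1/2})$. The Berry--Esseen theorem and \eqref{eq:fj} finish the proof.
\end{proof}

\subsection{Proofs for Section \ref{sec:limits}}\label{sec:planted}

We first set up the proof of Proposition \ref{prop:priors}. The priors will not depend on the protocol, so we may condition on all its randomness and assume it is deterministic. It is convenient to give each machine $m+2$ observations, of which the protocol ignores two. Here and in Appendix \ref{app:lower}, put
\[
\lambda=(\log d)^{-3},\qquad z_0=\lambda/\sqrt M,\qquad z_1=\lambda^2/\sqrt M.
\]

\paragraph{Gaussian models.} Write $W=X_v$ and $Z=X_{-v}$. Let
\begin{equation}\label{eq:inverse}
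(W,Y)\sim N(0,I_2),\qquad Z=W\mu+Y\nu+\widetilde Z,\qquad \widetilde Z\sim N(0,\Gamma)\text{ independent of }(W,Y).
\end{equation}
Put $\gamma=\Gamma^{-1}\nu$. Completing the square in $Y$ gives a linear model with
\begin{equation}\label{eq:coef}
\sigma^2=\frac1{1+\nu^T\gamma},\qquad \beta_{-v}^*=\sigma^2\gamma,\qquad \beta_v^*=-\sigma^2\mu^T\gamma.
\end{equation}
It lies in $\cP$ if $\|\gamma\|_0<s$ and $\|\mu\|_2+\|\nu\|_2+\|\Gamma-I\|_{\op}\le c$.

\paragraph{Planting.} We use three groups $\sA,\sB,\sC$ of indices, called \emph{slots}, each group having at most $M$ of them. Each group is assigned $\lfloor(d-1)/3\rfloor$ coordinates of $Z$. These are cut into equal \emph{cells}, one per slot, as large as possible. Every cell has size at least $d_0=n^5/4$. Slot $l$ receives a \emph{position} $i_l$, uniform in its cell, independently of the other slots.

A \emph{template} $T=(\mu,\nu,\Gamma)$ is indexed by slots, and $\Gamma$ has unit diagonal. Given the positions, it defines a law \eqref{eq:inverse} in which slot $l$ occupies coordinate $i_l$ and all remaining coordinates are independent $N(0,1)$. We identify vectors indexed by slots with their planted versions, and write $w_\sH=|\sH|^{-1/2}\sum_{l\in\sH}e_l$. Slot $l$ is \emph{idle} if $\mu_l=\nu_l=0$ and $\Gamma e_l=e_l$. The template is \emph{admissible} if
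\[
\|\Gamma-I\|_{\op}\le\frac12,\qquad \mu_l^2+\nu_l^2+\sum_{l'\ne l}\Gamma_{ll'}^2\le\frac{C\lambda^2}m\quad\text{for every }l.
\]
The second condition makes each position too faint for one machine to find.

A \emph{hidden set} of $T$ is a subset $\sH$ of one group, containing at least half of it, on which all slots are alike. Precisely, $\Gamma_{\sH\sH}=I$, and $\mu_l$, $\nu_l$ and $\Gamma_{ll'}$ for $l'\notin\sH$ do not depend on $l\in\sH$.

A \emph{perturbation} of an admissible $T$ is specified by one or two disjoint hidden sets, a unit vector $y$ in the span of their vectors $w_\sH$, and a further set $\sF$ of at most $M$ slots. The set $\sF$ is disjoint from the hidden sets and satisfies $\Gamma e_l=e_l$ for $l\in\sF$. The template $T(z)$ is obtained by adding $z(w_\sF y^T+yw_\sF^T)$ to $\Gamma$. For fixed positions, the likelihood ratio of the transcript under $T(z)$ with respect to $T$ is a product $\ell(z)=\prod_j\ell_j(z)$ of independent factors, one per machine.

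The next lemma is the core of the argument. It says that the transcript carries about as much information on $z$ as $M$ observations do. The estimates in it and in Lemma \ref{lem:activate} are uniform over protocols, templates and perturbations.

\begin{lemma}\label{lem:key}
To each hidden set $\sH$ one can attach an event of probability $1-o(1)$, determined by the protocol, the positions of $\sH$, and the common values of $\mu_l,\nu_l$ on $\sH$, with the following property. For any perturbation, let $\cE$ be the intersection of the events of its hidden sets. Each $\ell_j$ extends to an $L^2$-valued holomorphic function near $\{|z|\le2z_0\}$, and
\[
\chi=\sum_{j=1}^k\sup_{|z|\le z_0}\|\ell_j(z)-1\|^2
\]
satisfies $\EE[\chi\one_\cE]=o(1)$. If $|\sF|=1$, then also $\PP(\cE,\ \chi>1)=o(1/n)$.
\end{lemma}

\begin{lemma}\label{lem:activate}
In Lemma \ref{lem:key}, let $\sF=\{l\}$ with $l$ idle. Let $T'$ be an admissible template obtained from $T(z)$, for real $|z|\le z_0$, by giving $\nu_l$ a value with $|\nu_l|\le\lambda/\sqrt n$. Given all other positions, let $\mathrm{TV}$ be the total variation distance between the law of the transcript under $T$ and its mixture over $i_l$ under $T'$. Then $\EE[\mathrm{TV}\,\one_\cE]=o(1/n)$.
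\end{lemma}

\begin{lemma}\label{lem:moment}
Let $Q\ge1$ be an integer, $0<\epsilon<1$, $\tau>0$ and $a=\tau Q^2/\epsilon$. There are laws $\varpi_0,\varpi_1$ on $[-a,a]$ such that $\pi_0=(1-\epsilon)\boldsymbol\delta_0+\epsilon\varpi_0$ and $\pi_1=(1-\epsilon)\boldsymbol\delta_\tau+\epsilon\varpi_1$ have the same first $Q$ moments. Here $\boldsymbol\delta_x$ is the point mass at $x$.
\end{lemma}

We will chain $O(n)$ comparisons that share one event $\cE$. Applying the triangle inequality to the laws restricted to $\cE$, we pay for $\PP(\cE^c)$ only once per chain.

\begin{proof}[Proof of Proposition \ref{prop:priors}]
\emph{Step 1: three cases.} Let $r_n'$ be \eqref{eq:rate} with $s$ in place of $\delta$. Then $r_n\le r_n'(\log d)^{3/2}$, so $\Delta=o(\lambda^6r_n')$. If $r_n'\le n^{-1/2}(\log d)^8$, then $\Delta=o(n^{-1/2})$, and the point masses at $\beta^*=0$ and $\beta^*=\Delta e_v$ suffice, with standard Gaussian design and noise.

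Assume therefore that $r_n'>n^{-1/2}(\log d)^8$. Since $mM\ge n$, we have $r_n'\le4s^{3/2}/\sqrt n$, and so $s\ge(\log d)^5$. Put $\kappa=1\wedge(s/\sqrt m)$ and $\eta_0=\sqrt{1\wedge(s/m)}$. One of
\[
\frac{\kappa s}{\sqrt{nM}},\qquad \frac{\eta_0\kappa}{\sqrt M},\qquad \frac{\eta_0\kappa s}M
\]
is at least $cr_n'$. This is clear if $\kappa=1$, and follows from $s/\sqrt M\le\kappa$ otherwise. Call these Cases 1, 2 and 3. Set $\eta=1$ in Case 1 and $\eta=\lambda\eta_0$ in the other two.

\emph{Step 2: parameters.} Let
\[
s_0=\lfloor s/5\rfloor,\quad p=\max\{4s_0,\ m\wedge s_0^2\},\quad \epsilon=s_0/p,\quad \mu_0=\lambda/\sqrt{m\vee p},\quad Q=\lceil\log d\rceil.
\]
Then $p\le M\wedge s_0^2$ and $c\lambda\kappa\le\mu_0\sqrt p\le\lambda$. Take $|\sA|=p$ and $|\sB|=|\sC|=s_0$. In every template, $\mu_l=\mu_0$ on $\sA$ and $\mu_l=0$ elsewhere. Define $\tau$ by $\Delta=(1-\epsilon)\eta\mu_0p\tau$. Step 1 gives
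\begin{equation}\label{eq:tau}
\sqrt p\,\tau\le\lambda s_0z_1/\sqrt n,\qquad \sqrt p\,\tau\le z_1,\qquad \sqrt p\,\tau\le s_0z_1^2
\end{equation}
in the respective cases. Hence $a=\tau Q^2/\epsilon=Q^2p\tau/s_0$ satisfies $a\le z_0/2$ in all cases, and $a\le\lambda/\sqrt n$ in Case 1.

Draw $t\in\RR^\sA$ from $\pi_0^{\otimes p}$ or $\pi_1^{\otimes p}$, with the laws of Lemma \ref{lem:moment}. Let $S$ be the set of slots drawn from the components $\varpi_i$. We have $|S|\le2s_0$ except with probability $e^{-s_0/3}=o(1/n)$, and the final priors are conditioned on this event. Let $t_S$ equal $t$ on $S$ and zero elsewhere. Put
\[
\sU=\sA\setminus S,\qquad u=w_\sU,\qquad w=w_\sB,\qquad g=w_\sC,\qquad \bar\tau=\tau\sqrt{|\sU|}.
\]
Thus $t=t_S$ under $\pi_0^{\otimes p}$, and $t=t_S+\bar\tau u$ under $\pi_1^{\otimes p}$.

\emph{Step 3: the priors.} Define the template $T_t$ by
\[
\nu=t,\quad\Gamma=I\quad\text{(Case 1)};\qquad
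\nu=\eta w,\quad\Gamma=I-tw^T-wt^T\quad\text{(Cases 2 and 3)}.
\]
The first prior plants $T_t$ with $t\sim\pi_0^{\otimes p}$. It has $\gamma=t_S$ in Case 1, and $\gamma=\eta(w+t_S)/(1-\|t_S\|_2^2)$ otherwise.

For $t\sim\pi_1^{\otimes p}$ the template $T_t$ need not give a sparse $\gamma$. The second prior plants the following modification $T_t^+$.
\begin{itemize}
\item Case 1. With $\alpha=\sqrt{s_0}z_1$, take $\Gamma=I+\alpha(ug^T+gu^T)$ and $\nu=t+(\bar\tau/\alpha)g$. Then $\gamma=t_S+(\bar\tau/\alpha)g$.
\item Case 2. Take $T_t^+=T_{t_S}$.
\item Case 3. With $\alpha=\sqrt{\bar\tau}$, add $\alpha\{(u-w)g^T+g(u-w)^T\}$ to the matrix $\Gamma$ of $T_t$. Then $\gamma=\eta(w+t_S+\alpha g)/(1-\|t_S\|_2^2-\alpha^2)$.
\end{itemize}
Each formula is checked by multiplying out $\Gamma\gamma=\nu$. In all cases $\|\gamma\|_0\le4s_0<s$.

Whenever at most $2s_0+1$ entries of $t$ differ from $0$ and $\tau$, we have $\|t\|_2^2\le Cs_0z_0^2$. Also $\|t\|_\infty\le z_0$, $\alpha^2\le s_0z_1^2$ and $|\sU|\ge2s_0$. On $\sC$ we have $|\nu_l|\le\lambda/\sqrt n$ by \eqref{eq:tau}, and on $\sB$ we have $\nu_l^2\le C\lambda^2/m$. It follows that $\|\mu\|_2+\|\nu\|_2+\|\Gamma-I\|_{\op}\le C\lambda$ and that all these templates are admissible. They remain admissible if some slots are made idle. In particular, both priors are supported on $\cP$.

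\emph{Step 4: separation.} By \eqref{eq:coef}, under either prior,
\[
\beta_v^*=-\eta\mu_0\{1+O(\lambda^2)\}\sum_{l\in S}t_l.
\]
The sum is at most $2s_0a=2Q^2p\tau$ in absolute value, so the $O(\lambda^2)$ term contributes $o(\Delta)$. Before conditioning on $|S|\le2s_0$, the sum has standard deviation at most $\sqrt{s_0}\,a=Q^2p\tau/\sqrt{s_0}=o(p\tau)$. Its mean under $\pi_0^{\otimes p}$ exceeds its mean under $\pi_1^{\otimes p}$ by $(1-\epsilon)p\tau$, because the first moments of $\pi_0$ and $\pi_1$ agree. This proves the claims about $\beta_v^*$.

\emph{Step 5: from $\pi_0^{\otimes p}$ to $\pi_1^{\otimes p}$ in $T_t$.} Change the law of one entry $t_l$ at a time. Condition on the positions and on the other entries. Except with probability $o(1/n)$, at most $2s_0$ of those entries come from the components $\varpi_i$.

In Cases 2 and 3, setting $t_l=z$ is a perturbation of the template with $t_l=0$. It has hidden set $\sB$, $y=-w$ and $\sF=\{l\}$. When $\chi\le1$, we have $\|\ell(z)\|^2\le e^\chi\le e$ for $|z|\le z_0$. By Cauchy's estimate, the $q$th Taylor coefficient of $\ell$ has norm at most $\sqrt e\,z_0^{-q}$. Since $a\le z_0/2$ and $Q$ moments agree,
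\[
\Bigl\|\int\ell(z)\,(\pi_0-\pi_1)(dz)\Bigr\|\le2\sqrt e\sum_{q>Q}2^{-q}=o(1/n).
\]
By Lemma \ref{lem:key}, each change costs $o(1/n)$ in total variation on $\cE$. The event $\cE$ is the same for all changes, so the total cost is $o(1)$.

In Case 1, $t_l$ is a mean parameter. The likelihood ratio of all the data has squared norm $(1-2|z|^2)^{-(n+2k)/2}\le e$ for complex $|z|\le2\lambda/\sqrt n$. The same calculation applies.

\emph{Step 6: from $T_t$ to $T_t^+$.} Fix $(t,S)$ with $t=t_S+\bar\tau u$ and $|S|\le2s_0$. In Case 2, $T_t$ is the perturbation of $T_{t_S}$ with hidden set $\sB$, $y=-w$, $\sF=\sU$ and $z=\bar\tau\le z_0$. Given the positions, the total variation distance is at most $1\wedge(e^\chi-1)^{1/2}$. Its mean is $o(1)$ by Lemma \ref{lem:key}.

In Cases 1 and 3, activate the slots of $\sC$ one at a time. In Case 1, use Lemma \ref{lem:activate} with hidden set $\sU$, $y=u$ and $z=z_1$. In Case 3, use it with hidden sets $\sU$ and $\sB$, $y=(u-w)/\sqrt2$ and $z=\alpha\sqrt{2/s_0}\le z_0$. These sets remain hidden and their values $\mu_l,\nu_l$ do not change. Hence $\cE$ is the same throughout, and the total cost is $o(1)$. Steps 5 and 6 together prove the proposition.
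\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minimax}]
Take $\Delta=r_n/(\log d)^{20}$ in Proposition \ref{prop:priors}. An estimator with error at most $\Delta/3$ with probability $3/4$ would force the total variation distance to be at least $1/2-o(1)$. This proves the lower bound.

For the upper bound, first let $m\ge C\delta$. Since $M\ge m$, both $n^{-1/2}+\rho_1$ and $n^{-1/2}+\rho_2$ are at least $cr_n$. The first is at most $Cr_n$ if $\delta^2\le m$, and the second is at most $Cr_n$ otherwise. Thus
\begin{equation}\label{eq:equiv}
r_n\asymp n^{-1/2}+(\rho_1\wedge\rho_2),
\end{equation}
and Theorem \ref{thm:wald} gives the rate. If $m<C\delta$, each machine sends $b\wedge m$ observations. The center then has at least $M/2$ observations, and applies $\hth_1$ to them as a single subsample. The error is $O_\PP(M^{-1/2}+\delta/M)=O_\PP(r_n)$.

It remains to count bits. Round each transmitted number to a multiple of $d^{-10}$, and replace a vector by zero if one of its entries exceeds $d$ in absolute value. This takes $O(bd\log d)$ bits. With probability $1-o(1)$ no vector is replaced. The pilot's Hessian then changes by $O(d^{-5})$ in operator norm and its gradient at $\beta^*$ by $O(d^{-5})$ in each entry. The proof of Lemma \ref{lem:lasso} is unaffected by these changes. The rounded covariates are i.i.d., have bounded sub-Gaussian norm, and have a second moment matrix within $O(d^{-5})$ of $\Sigma$ in operator norm. Lemma \ref{lem:row} therefore applies to them. The two error decompositions in the proof of Theorem \ref{thm:wald} acquire only an $o(n^{-1/2})$ term.
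\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:converse}]
By \eqref{eq:phases}, $n\rho_1^2\ge ck/k^*$. If $k\le m$, then $M\asymp m$ and $\rho_2\ge c\rho_1$. If $k>m$, then $n\rho_2^2\ge c\delta\ge c\sqrt{k/k^*}$, because $k\le n/\delta$ and $k^*\ge n/\delta^3$. Hence \eqref{eq:equiv} gives $\sqrt n\,r_n\ge c(k/k^*)^{1/4}\gg(\log d)^{20}$. This proves the first claim.

For the second, use Proposition \ref{prop:priors} with $\Delta=h/\sqrt n$. Moving $\beta_v^*$ to exactly $\theta_0$ or $\theta_0+\Delta$ is a change of size $o_\PP(n^{-1/2})$. It alters the law of the full sample by $o(1)$ in total variation. Finally, compose the protocol with $Y\mapsto Y+(\beta_v^H-\theta_0)X_v$ to move $\theta_0$ to $\beta_v^H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:short}]
For the upper bound, machine $j$ sends its debiased coordinate $\hb_{j,v}+a_j^T(Y^{(j)}-X^{(j)}\hb_j)/m$, clipped to $[-n,n]$ and rounded to a multiple of $1/n$. The decomposition used for $\hth_1$, with $\|\hb_j-\beta^*\|_1\le Cs\sqrt{\log d/m}$, shows that the average has error $O_\PP(n^{-1/2}+\delta/m)$.

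The lower bound $cn^{-1/2}$ is the usual two-point bound. For the other term, use $s-1$ slots with cells of size $d_1\asymp d/s$, and $m$ observations per machine. Compare the idle template with the one having $\Gamma=I$ and $\mu_l=\nu_l=a$ for all $l$. Here $a^2=c_1\log d/m$, and $c_1\le\zeta/8$ is small. By \eqref{eq:coef}, both lie in $\cP$ and their values of $\beta_v^*$ differ by at least $c\delta/m$.

Activate one slot at a time, conditioning on the other positions. Let $L_i$ be the likelihood ratio of one subsample when the new slot is at position $i$. Then $\|L_i\|^2=(1-4a^2)^{-m/2}\le d^{4c_1}$. Let $Z_i$ be the $i$th column, $\Pi$ the message, and $\cR$ the columns of $W$ and $Y$. Before activation, the columns in the cell are independent given $\cR$, so $\sum_iI(Z_i;\Pi\mid\cR)\le B$. The Cauchy--Schwarz inequality, and the fact that squared Hellinger distance is at most relative entropy, give
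\[
\EE\bigl|\EE[L_i\mid\Pi,\cR]-\EE[L_i\mid\cR]\bigr|\le2\|L_i\|\,I(Z_i;\Pi\mid\cR)^{1/2},\qquad\EE[L_i\mid\cR]=1.
\]
On average over $i$, replacing the laws of all messages by their laws before activation thus costs at most $kd^{2c_1}\sqrt{B/d_1}$. Only the subsample of the center then depends on $i$. The variables $L_i-1$ are orthogonal, so its mixture is within $d^{2c_1}/\sqrt{d_1}$ of its previous law. Since $sk\le n$, the total cost is at most $Cd^{2c_1}\sqrt{n^3B/d}=o(1)$.
\end{proof}

\appendix

\section{Auxiliary Lemmas for the Tests}

\begin{lemma}\label{lem:lasso}
Assume Condition \ref{con:design}, and let $\hE$ average over $N\ge C\delta$ independent covariate vectors. With probability at least $1-d^{-2}$, the following holds for all $y\in\RR^d$ and $0<\lambda\le c/\sqrt s$. If $\|\hE[X\Psi'(X^T\beta^*)]-y\|_\infty\le\lambda/2$, then $\hE\Psi(X^T\beta)-y^T\beta+\lambda\|\beta\|_1$ attains its minimum. Every minimizer is within $C\sqrt s\lambda$ of $\beta^*$ in $\ell_2$ norm and within $Cs\lambda$ in $\ell_1$ norm.
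\end{lemma}

\begin{proof}
Let $D(u)\ge0$ be the first-order Taylor remainder of $\hE\Psi(X^T\beta)$ at $\beta^*$ in direction $u$. We use restricted strong convexity for generalized linear models \citep[Theorem 9.36]{Wai}. Under Condition \ref{con:design}, it states that with probability at least $1-Ce^{-cN}$,
\[
D(u)\ge c\|u\|_2^2-C(\log d/N)\|u\|_1^2\qquad\text{for all }\|u\|_2\le1.
\]
Suppose the objective at $\beta^*+u$ is at most its value at $\beta^*$, and let $S$ be the support of $\beta^*$. Then $D(u)\le\frac\lambda2(3\|u_S\|_1-\|u_{S^c}\|_1)$, so $\|u\|_1\le4\sqrt s\|u\|_2$. If $\|u\|_2\le1$, it follows that $\|u\|_2\le C\sqrt s\lambda<1$. The set of such $u$ is convex and contains $0$, so it lies in the unit ball. The lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:row}]
We choose $f_1,f_2,\dots$ sequentially and record
\[
\xi_t=\bigl(U_tU_t^Tf_t-e_v,\ \ e_v-U_tU_t^Tf_t,\ \ (U_t^Tf_t)^2-e_v^Tf_t\bigr)\in\RR^{2d+1}.
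\]
Let $\alpha=\sqrt{\log d/N}$. At time $t$, let $(p_+,p_-,p_0)$ be the coordinatewise exponential of $\alpha\sum_{i<t}\xi_i$. Put $p=p_+-p_-$ and
\[
f_t=-p/\max\{p_0,\ \|p\|_2/K_1\}.
\]
Then $\|f_t\|_2\le K_1$. Given the past, the inner product of $(p_+,p_-,p_0)$ with $\xi_t$ has mean $(p+p_0f_t)^T(Jf_t-e_v)$. This is zero if $\|p\|_2\le K_1p_0$. Otherwise $p+p_0f_t$ is a negative multiple of $f_t$, and $f_t^T(Jf_t-e_v)\ge K_1^2/K_1-K_1=0$. So the mean is never positive.

Each coordinate $\xi_{tl}$ is conditionally sub-exponential. Given the past, it satisfies $\EE e^{\alpha\xi_{tl}}\le1+\alpha\EE\xi_{tl}+C\alpha^2$. Therefore
\[
\EE\sum_l\exp\Bigl(\alpha\sum_{t\le N}\xi_{tl}\Bigr)\le(2d+1)(1+C\alpha^2)^N\le d^C.
\]
By Markov's inequality, $\max_l\sum_t\xi_{tl}\le C\sqrt{N\log d}$ with probability $1-d^{-3}$. The martingale Bernstein inequality gives the same bound for the sums of the conditional means. For $f=N^{-1}\sum_tf_t$, convexity then yields
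\[
\|Jf-e_v\|_\infty\le C\alpha,\qquad f^TJf-e_v^Tf\le C\alpha.
\]
The upper bound on $f^TJf$ follows from $2e_v^Tf\le(J^{-1})_{vv}+f^TJf$. The lower bound follows from $f^TJf\ge(Jf)_v^2/J_{vv}$.
\end{proof}

\section{Auxiliary Lemmas for the Lower Bound}\label{app:lower}

We keep the notation of Section \ref{sec:planted}. Write $\EE_T$ for expectation over the data under $T$, with the positions fixed.

\paragraph{An entropy inequality.} For a random vector $\xi$ in a Euclidean space, let $\KL(\xi)$ be the relative entropy of its law with respect to the standard Gaussian law on that space. If $P_i$ are orthogonal projections and $c_i\ge0$, then
\begin{equation}\label{eq:BL}
\sum_ic_i\,\KL(P_i\xi)\le\Bigl\|\sum_ic_iP_i\Bigr\|_{\op}\KL(\xi),
\end{equation}
where $P_i\xi$ is viewed in the range of $P_i$. When $\sum_ic_iP_i=I$, this is the entropy form of the geometric Brascamp--Lieb inequality \citep{CCE,Leh}. The general case follows by rescaling and adding rank-one projections to complete the sum to $I$.

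\paragraph{Head and body.} Consider one subsample. Rotate its $m+2$ rows, by a rotation depending only on the columns of $W$ and $Y$, so that these two columns vanish outside the first two rows. The \emph{head} consists of the original columns of $W$ and $Y$ and the first two rotated rows of $Z$. The \emph{body} consists of the other $m$ rotated rows of $Z$. The rows of the body are i.i.d.\ $N(0,\Gamma)$ and independent of the head.

Suppose that some slots $l$ with $\Gamma e_l=e_l$ have independent positions, uniform on subsets $\cG_l$ of their cells, and that the other positions are fixed. These positions affect only the head. Given the data they remain independent, and $\PP(i_l=i\mid\text{data})\propto\exp(m_l^T\xi_i)$ on $\cG_l$. Here $\xi_i\in\RR^2$ is the head of column $i$, and $m_l\in\RR^2$ is the rotated column of $\mu_lW+\nu_lY$. For an admissible template, Gaussian tail bounds give $\max_{l,i}|m_l^T\xi_i|\le C\lambda\log d\le1$ with probability at least $1-1/d$. We then call the head \emph{regular}, and we have
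\begin{equation}\label{eq:post}
\PP(i_l=i\mid\text{data})\le e^2/|\cG_l|.
\end{equation}

Let $T^\sH$ denote $T$ with all slots outside $\sH$ made idle.

\begin{lemma}\label{lem:stable}
Let $T$ be admissible.
\begin{enumerate}
\item[(a)] Fix all positions except $i_l$. Let $L_i$ be the likelihood ratio of one subsample under $T$ with $i_l=i$, with respect to $T$ with $l$ made idle. The variables $L_i-1$ are orthogonal, and $\|L_i-1\|\le C$.
\item[(b)] Let $\psi\in[0,1]$ be a function of one subsample and of the positions of a set $\sH$. Then $\EE|\EE_T\psi-\EE_{T^\sH}\psi|\le CM/\sqrt{d_0}$, where the outer expectation is over the positions.
\end{enumerate}
\end{lemma}

\begin{proof}
Activating $l$ changes only the conditional law of column $i$ given the other columns. Before activation, the columns of its cell are independent of each other and of all other data. Given those other data, $L_i$ is a function of column $i$ with mean one. This proves orthogonality.

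In each row, the new conditional law is $N(h,1-\varrho^2)$, where $h$ is a centered Gaussian function of the other variables and $\varrho^2+\EE h^2\le C\lambda^2/m$. The conditional second moment of its likelihood ratio is
\begin{equation}\label{eq:second}
(1-\varrho^4)^{-1/2}\exp\{h^2/(1+\varrho^2)\}.
\end{equation}
Its mean is $1+O(1/m)$, which proves (a).

By Bessel's inequality, $\sum_i(\EE[\psi(L_i-1)])^2\le C$ for $l\notin\sH$. Thus activating $l$ changes the expectation of $\psi$ by at most $C/\sqrt{d_0}$ on average. Summing over at most $3M$ slots gives (b).
\end{proof}

Let $\sH$ be a hidden set, and let $\Pi$ be the message of a machine $j\ge2$. Let $G$ be the part of the body lying in the cells of $\sH$, and put $V_\sH=Gw_\sH\in\RR^m$. Let $\cR_\sH$ consist of the head and the rest of the body. By the definition of a hidden set, $G(I-w_\sH w_\sH^T)$ is standard Gaussian on its range and independent of $(V_\sH,\cR_\sH)$. Hence the conditional law $\mathsf Q(\cdot\mid V_\sH,\cR_\sH)$ of $\Pi$ is the same for all templates in which $\sH$ is hidden. It involves only the positions of $\sH$. Let $\bar{\mathsf Q}(\cdot\mid\cR_\sH)$ be its average over $V_\sH\sim N(0,I_m)$, and define
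\[
\phi_{j,\sH}=\KL\bigl(\mathsf Q(\cdot\mid V_\sH,\cR_\sH)\,\big\|\,\bar{\mathsf Q}(\cdot\mid\cR_\sH)\bigr).
\]

\begin{lemma}\label{lem:hide}
If $\sH$ is a hidden set of an admissible $T$, then $\EE\,\EE_{T^\sH}[\phi_{j,\sH}\wedge m]\le C(1+B/d)$.
\end{lemma}

\begin{proof}
Under $T^\sH$, the matrix $G$ is standard Gaussian and independent of $\cR_\sH$ and of the positions. Irregular heads contribute at most $m/d$. Condition on a value of $\cR_\sH$ with a regular head. For fixed $w=w_\sH$, the mean of $\phi_{j,\sH}$ is $I(Gw;\Pi)$. We average this over the posterior law of $w$.

Let $d_\sH$ be the size of the cells of $\sH$, so that $|\sH|d_\sH\ge cd$. By independence of the positions and \eqref{eq:post}, $\mathrm{Cov}(w)\preceq(C/d)I$. The posterior mean $\bar w$ satisfies $\|\bar w\|_2^2\ge1/d_\sH$ and $0\le w^T\bar w\le e^2/d_\sH$. With $o=\bar w/\|\bar w\|_2$, we get $(w^To)^2\le C/d_0$. Let $w_\perp$ be the normalized projection of $w$ on $o^\perp$. It satisfies $\EE w_\perp w_\perp^T\preceq(C/d)I$. The chain rule gives
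\[
I(Gw;\Pi)\le I(Gw;Go)+I(Gw_\perp;\Pi\mid Go),\qquad I(Gw;Go)\le Cm/d_0.
\]
Apply \eqref{eq:BL} to the law of $G(I-oo^T)$ given $(\Pi,Go)$. The average of the second term is at most $(C/d)\,I(G;\Pi\mid Go)\le CB/d$.
\end{proof}

For a perturbation, put $\Phi_j=\sum_\sH(\phi_{j,\sH}\wedge m)$, the sum being over its hidden sets.

\begin{lemma}\label{lem:one}
Consider a perturbation of $T$, and fix the positions outside $\sF$. Let the positions $i_l$, $l\in\sF$, be independent and uniform on subsets $\cG_l$ of their cells with $|\cG_l|\ge m^3|\sF|$. For $j\ge2$ and complex $|z|\le2z_0$,
\[
\EE\|\ell_j(z)-1\|^2\le Cz_0^2(\log d)^2\,(1+\EE\,\EE_T\Phi_j).
\]
\end{lemma}

\begin{proof}
Let $\cR$ consist of the head and the columns of the body outside the cells of the hidden sets.

\emph{Linearization.} Under $T$, the variables
\[
x=w_\sF^T\widetilde Z,\qquad H=y^T\Gamma^{-1}\widetilde Z\big/(y^T\Gamma^{-1}y)^{1/2}
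\]
are independent standard normals. The perturbation changes only the conditional law of $x$ given the orthogonal component of $\widetilde Z$. That law becomes $N(\varrho H,1-\varrho^2)$, with $\varrho=z(y^T\Gamma^{-1}y)^{1/2}$. By Mehler's formula, the likelihood ratio $L(z)$ of the subsample is the product over its $m+2$ rotated rows of
\[
\sum_{q\ge0}\varrho^q\,\mathrm{He}_q(x)\,\mathrm{He}_q(H)/q!,
\]
where $\mathrm{He}_q$ are the Hermite polynomials. This is holomorphic in $L^2$ for $|\varrho|<1$, and $\|L(z)\|^2=(1-|\varrho|^2)^{-m-2}$. Also $\ell_j(z)=\EE_T[L(z)\mid\Pi]$.

From now on, $x,H\in\RR^m$ denote the values of these variables in the body. The vector $x$ is a function of $\cR$ and the positions of $\sF$. The vector $H$ is a function of $\cR$ and the vectors $V_\sH$. It is independent of $\cR$, because its covariance with $\widetilde Z$ is proportional to $y$.

Let $L'=\exp(\varrho x^TH-\varrho^2\|x\|_2^2/2)$. This is the product over the body of $\sum_q\varrho^qx^q\mathrm{He}_q(H)/q!$. Orthogonality of the Hermite polynomials gives
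\[
\|L(z)-L'\|^2=(1-|\varrho|^2)^{-m-2}-2(1-|\varrho|^2)^{-m}+(1-2|\varrho|^2)^{-m/2}\le C(|\varrho|^2+m|\varrho|^4)\le Cz_0^2.
\]
Put $\bar x=x/\|x\|_2$ and
\[
\psi=(L'-1)\,\one\{\|x\|_2^2\le Cm\log d,\ (\bar x^TH)^2\le C\log d\}.
\]
Then $|\psi|\le\Lambda:=Cz_0\sqrt m\log d$. The indicator fails with probability at most $d^{-8}$, and $\EE|L'|^4\le\EE\exp(10|\varrho|^2\|x\|_2^2)\le C$. Hence $\|L'-1-\psi\|\le Cz_0$. Since $\EE_T[L'\mid\cR]=1$, also $\|\EE_T[\psi\mid\cR]\|\le Cz_0$.

\emph{Erasure.} Let $\mathcal B$ be the event that some $\phi_{j,\sH}$ exceeds $m$. Its probability is at most $\EE_T\Phi_j/m$. Let $\Pi'=\Pi$ off $\mathcal B$, and let $\Pi'$ be a new symbol $\star$ on $\mathcal B$. Conditioning on the finer information $(\Pi,\one_{\mathcal B},\cR)$ gives
\begin{equation}\label{eq:erase}
\|\ell_j(z)-1\|^2\le Cz_0^2+C\Lambda^2\EE_T\Phi_j/m+C\bigl\|\EE_T[\psi\mid\Pi',\cR]-\EE_T[\psi\mid\cR]\bigr\|^2.
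\end{equation}
Given $\cR$, the variable $\psi$ is a function of $\bar x^TH$. By Pinsker's inequality, the squared difference in the last term is at most $C\Lambda^2\{1\wedge\KL(\bar x^TH\mid\Pi',\cR)\}$.

\emph{Averaging over $\sF$.} The law of $H$ given $(\Pi',\cR)$ does not depend on the positions of $\sF$. The posterior law of those positions depends only on the head. Let $A=A(\cR)$ be the posterior mean of $\bar x\bar x^T$.

Given a regular head, two independent posterior draws share a position with probability at most $e^2/m^3$, by \eqref{eq:post}. If they share none, their vectors $\bar x,\bar x'$ are independent and uniform on the sphere, and $\EE(\bar x^T\bar x')^2=1/m$. Therefore $\EE[\|A-I/m\|_F^2\mid\text{head}]\le e^2/m^3$, where $\|\cdot\|_F$ is the Frobenius norm. It follows that $\PP(\|A\|_{\op}>2/m)\le C/m$. On the complementary event apply \eqref{eq:BL}. The last term of \eqref{eq:erase} then has average at most
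\begin{equation}\label{eq:avg}
(C\Lambda^2/m)\{1+\EE\,I(H;\Pi'\mid\cR)\}.
\end{equation}

\emph{The information term.} Let $\Pi_\sH'$ be the message erased only on $\{\phi_{j,\sH}>m\}$. Mutual information is at most the mean relative entropy with respect to any reference law. Taking the reference $\frac12\bar{\mathsf Q}+\frac12\boldsymbol\delta_\star$ gives
\[
I(V_\sH;\Pi_\sH'\mid\cR_\sH)\le\log2+\EE_T[\phi_{j,\sH}\wedge m].
\]
The message $\Pi'$ is a function of $\Pi_\sH'$ and one further bit. Thus the same bound holds for $\Pi'$ with $2\log2$ in place of $\log 2$. With one hidden set, this gives $I(H;\Pi'\mid\cR)\le C(1+\EE_T\Phi_j)$.

With two hidden sets, write $V_1,V_2$ for their vectors. Given $\cR$, the rows of $(V_1,V_2)$ are independent Gaussian pairs. Their correlation is at most $1/2$ in absolute value, since $\|\Gamma-I\|_{\op}\le1/2$. After standardization, $V_1$ and $V_2$ are projections $P_1,P_2$ of one standard Gaussian vector, with $\|P_1+P_2\|_{\op}\le3/2$. By \eqref{eq:BL},
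\[
I(V_1;\Pi'\mid\cR)+I(V_2;\Pi'\mid\cR)\le\tfrac32I(V_1,V_2;\Pi'\mid\cR).
\]
The chain rule now gives
\[
I(H;\Pi'\mid\cR)\le I(V_1,V_2;\Pi'\mid\cR)\le2I(V_1;\Pi'\mid V_2,\cR)+2I(V_2;\Pi'\mid V_1,\cR).
\]
The variable $\cR_{\sH_1}$ consists of $(V_2,\cR)$ and noise independent of $(V_1,V_2,\cR)$. Hence $I(V_1;\Pi'\mid V_2,\cR)\le I(V_1;\Pi'\mid\cR_{\sH_1})$, and likewise for $V_2$. Again $I(H;\Pi'\mid\cR)\le C(1+\EE_T\Phi_j)$. Substitution in \eqref{eq:avg} and \eqref{eq:erase} proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Put $\mathcal I_\sH=\sum_{j\ge2}\EE_{T^\sH}[\phi_{j,\sH}\wedge m]$, and attach to $\sH$ the event $\{\mathcal I_\sH\le M(\log d)^2\}$. It depends only on the stated quantities. Lemma \ref{lem:hide} gives
\[
\EE\,\mathcal I_\sH\le Ck(m\wedge b\log d)\le CM\log d,
\]
so the event has probability $1-O(1/\log d)$.

Let $\mathcal D=|\sum_{j\ge2}\EE_T\Phi_j-\sum_\sH\mathcal I_\sH|$, a function of the positions. Lemma \ref{lem:stable}(b) gives
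\begin{equation}\label{eq:dev}
\EE\,\mathcal D\le CnM/\sqrt{d_0}\le CMn^{-3/2}.
\end{equation}
Holomorphy was shown in the proof of Lemma \ref{lem:one}. The function $\|\ell_j(z)-1\|^2$ is subharmonic. Its supremum over $|z|\le z_0$ is therefore at most three times its mean over $|z|=2z_0$. The center has $\ell_1=L$ and contributes at most $Cmz_0^2$ to $\chi$. Since $k\le M$, Lemma \ref{lem:one} shows that on $\cE$, for any sets $\cG_l$ allowed there,
\begin{equation}\label{eq:chi}
\EE_\cG\chi\le Cz_0^2(\log d)^2\{M(\log d)^2+\EE_\cG\mathcal D\}\le C(\log d)^{-2}(1+\EE_\cG\mathcal D/M).
\end{equation}
Here $\EE_\cG$ averages over the positions of $\sF$. Whole cells are allowed, since $d_0\ge n^4$. Together with \eqref{eq:dev}, this gives $\EE[\chi\one_\cE]=o(1)$.

Now let $\sF=\{l\}$, and fix the other positions so that $\cE$ holds. The set of positions $i_l$ with $\chi>1$ and $\mathcal D\le M$ has fewer than $m^3$ elements. Otherwise, taking it as $\cG_l$ would contradict \eqref{eq:chi}. Hence
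\[
\PP(\cE,\ \chi>1)\le m^3/d_0+\PP(\mathcal D>M)=O(n^{-3/2}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:activate}]
Fix the other positions. Let $L_i$ be the likelihood ratio of one subsample under $T'$ with $i_l=i$, with respect to $T$. Let $\ell_{ji}$ be the corresponding ratio for machine $j$'s part of the transcript. Define the Gram matrices
\[
\cK_j(i,i')=\EE_T[(\ell_{ji}-1)(\ell_{ji'}-1)],\qquad\cK=\sum_j\cK_j.
\]
Conditional expectation is a contraction in $L^2$. Lemma \ref{lem:stable}(a) therefore gives $\|\cK\|_{\op}\le Ck$.

The ratios $L_i$ and $L(z)$ have the same factor from the body. By \eqref{eq:second}, each of their factors from the head has variance at most $C(z_0^2+m\nu_l^2)$. So $\|L_i-L(z)\|^2\le C(z_0^2+m\nu_l^2)$. Let $\cG$ be the set of positions with $\chi\le1$. For $i\in\cG$,
\[
\cK(i,i)\le2+C(kz_0^2+n\nu_l^2)\le C,
\]
and hence $|\cK(i,i')|\le C$ on $\cG\times\cG$. If $\cG$ is nonempty, the $\chi^2$ divergence of the mixture over $\cG$ from the law under $T$ is
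\[
\frac1{|\cG|^2}\sum_{i,i'\in\cG}\Bigl\{\prod_j(1+\cK_j(i,i'))-1\Bigr\}
\le\frac1{|\cG|^2}\sum_{i,i'\in\cG}\{\cK(i,i')+C\cK(i,i')^2\}\le\frac{Ck}{|\cG|}.
\]
The first inequality uses $0\le1+\cK_j(i,i')\le e^{\cK_j(i,i')}$. The second uses $\|\cK_{\cG\cG}\|_F^2\le\|\cK\|_{\op}\operatorname{tr}\cK_{\cG\cG}$. Thus $\mathrm{TV}\le\PP(i_l\notin\cG)+C\sqrt{k/d_0}$, and Lemma \ref{lem:key} finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:moment}]
For a polynomial $P$ of degree at most $Q$, Markov's inequality for derivatives states that $\sup_{[-a,a]}|P'|\le(Q^2/a)\sup_{[-a,a]}|P|$. Hence $|P(\tau)-P(0)|\le\epsilon\sup_{[-a,a]}|P|$. By the Hahn--Banach and Riesz theorems, there is a signed measure $\varsigma$ on $[-a,a]$, of total variation norm at most $\epsilon$, with $\int P\,d\varsigma=P(\tau)-P(0)$ for all such $P$. Taking $P=1$ shows that its positive and negative parts have equal mass. After adding a common atom to both parts, we can write $(1-\epsilon)\varsigma=\epsilon(\varpi_0-\varpi_1)$ with probability measures $\varpi_0,\varpi_1$. Then $\int P\,d\pi_0=\int P\,d\pi_1$.
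\end{proof}

\end{document}
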